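\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathfrak d}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
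\numberwithin{equation}{section}

\begin{document}

\title[Brandt matrices and Drinfeld isogeny graphs]
{Brandt matrices of large discriminant\\ and the diameter of\\ supersingular Drinfeld isogeny graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for every entry of the Brandt matrices of a quaternion division algebra over $\F_q(T)$, uniformly in the discriminant, in a range which approaches the optimal one when $q$ is large. It follows that for every $\varepsilon>0$ and every $q\ge q_0(\varepsilon)$, the isogeny graphs of supersingular Drinfeld modules of rank two have diameter at most $1+\varepsilon$ times the trivial lower bound, up to an additive constant. The Ramanujan property gives the factor $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:1}

In this paper, we estimate single entries of Brandt matrices of large discriminant over a rational function field. The theta lift to $\mathrm{GL}(2)$ exhibits the cuspidal Weyl sums of the problem as Fourier coefficients, and controls them in mean square. Over the algebraic closure of the constants the reduced norm becomes the determinant of a homomorphism of rank two bundles, and the geometry of such homomorphisms turns the mean square estimate into a pointwise one. The main application is to the diameter of supersingular isogeny graphs.

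An $(L+1)$-regular graph on $h$ vertices has diameter at least $\log_Lh-O(1)$. If it is a Ramanujan graph, its diameter is at most $2\log_Lh+O(1)$. For the isogeny graphs of supersingular elliptic curves \cite{Pi}, and for their analogues for Drinfeld modules, the constant $2$ has not, to our knowledge, been improved. The computations of \cite{ACL}, \S6, suggest that the elliptic graphs behave more like random graphs, for which the constant is $1$, and Steiner \cite{St} raises the same possibility for Shimura curves. The Ramanujan property cannot decide the question, since for the bipartite Lubotzky--Phillips--Sarnak graphs the constant is at least $4/3$ \cite{Sar}. We show that for Drinfeld modules over $\F_q[T]$ it is $1+O(1/\log q)$.

Let $q$ be any prime power, $C=\PP^1$ over $\F_q$, and $F=\F_q(T)$. For a divisor $N$ on $C$ put $|N|=q^{\deg N}$. Let $D$ be a quaternion division algebra over $F$, let $\dd$ be the sum of its ramified places, and let $n=\deg\dd$. Fix a sheaf $\cR$ of maximal $\cO_C$-orders in $D$. By an \emph{ideal} we mean an $\cO_C$-lattice in $D$ which is a right $\cR$-module. Two ideals are in the same \emph{class} if they are isomorphic up to twisting by a line bundle. With $w_J=|\mathrm{Aut}(J)/\F_q^\times|$, the mass formula (see \cite{DVG}) reads
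\begin{equation}\label{mass}
\sum_{\text{classes }J}\frac1{w_J}=2\mu,\qquad
\mu=\frac{\prod_{v\mid\dd}(|v|-1)}{(q-1)(q^2-1)}.
\end{equation}

For ideals $I,J$, the rank four bundle $V=IJ^{-1}$ carries the quadratic form
$$
\nr:V\longrightarrow\nr(I)\nr(J)^{-1}.
$$
Twisting $I$ by $\cO(1)$ raises the degree of the target by $2$. We say that $(I,J)$ \emph{has the parity of $k$} if the target can be made $\cO(k)$ in this way, and we then always make this twist. For an effective divisor $N$ of degree $k$, let
$$
r_N(I,J)=\#\bigl(\{x\in H^0(V)\setminus0:\ \dv\nr(x)=N\}/\F_q^\times\bigr).
$$
For the other parity put $r_N(I,J)=0$. The Brandt matrix $B_N$ has the entries $r_N(I,J)/w_J$. Its row sums equal
$$
\sigma(N)=\sum_{0\le N'\le N,\ N'\text{ prime to }\dd}|N'|.
$$

\begin{theorem}\label{main}
Let $N$ be an effective divisor prime to $\dd$, of degree $k\ge n$, and let $(I,J)$ have the parity of $k$. Put $\theta=1/2$ if $N$ is squarefree, and $\theta=3/4$ otherwise. Then
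$$
\Bigl|r_N(I,J)-\frac{\sigma(N)}{\mu}\Bigr|\le2^{6k+11}\,q^{\theta(k-n)+5}.
$$
\end{theorem}

The main term has size about $q^{k-n+3}$. The Ramanujan bound \cite{Dr} gives an error of size about $q^{k/2}$, which is useful only when $k$ is about $2n$ or larger. For large $q$, Theorem \ref{main} is useful almost as soon as the main term exceeds $1$, and for squarefree $N$ it approaches square-root cancellation.

Now let $\pp$ be a prime of $\F_q[T]$. For a prime $\fl\ne\pp$, let $G(\pp,\fl)$ be the graph whose vertices are the isomorphism classes of supersingular Drinfeld $\F_q[T]$-modules of rank two over the algebraic closure of $\F_q[T]/\pp$, and whose edges are the isogenies of norm $\fl$. It is $(|\fl|+1)$-regular and has $\lceil(|\pp|-1)/(q^2-1)\rceil$ vertices.

\begin{theorem}\label{diam}
Let $q>2^{24}$ and $\eta=24/\log_2q$.

\textup{(i)} Let $\phi,\psi$ be supersingular Drinfeld modules of rank two in characteristic $\pp$. Every monic $N\in\F_q[T]$ prime to $\pp$ with
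$$
\deg N\ge\frac{\deg\pp+11}{1-\eta}
$$
is the norm of an isogeny $\phi\to\psi$.

\textup{(ii)} For all primes $\fl\ne\pp$,
$$
\frac{\deg\pp-3}{\deg\fl}\ \le\ \diam G(\pp,\fl)\ \le\
\Bigl\lceil\frac{\deg\pp+11}{(1-\eta)\deg\fl}\Bigr\rceil.
$$
\end{theorem}

Here $q$ may be kept fixed while $\deg\pp\to\infty$, and there is no condition on the characteristic of $\F_q$. The constant $(1-\eta)^{-1}$ is smaller than $2$ for $q>2^{48}$, and it tends to the optimal value $1$ as $q$ grows. We do not obtain the constant $1$ itself for any fixed $q$, and we prove nothing about elliptic curves. The loss comes from the factor $2^{6k}$ in Theorem \ref{main}, which bounds a sum of Betti numbers. That $C$ has genus zero is used in an essential way in \S\ref{s:4}.

We now describe the contents. In \S\ref{s:2} we pass from ideals to parabolic bundles. The number $r_N(I,J)$ then counts the rational points of a variety $X_N$ of homomorphisms with given determinant. In \S\ref{s:3} we compactify $X_N$ by allowing the two bundles to split along certain line subbundles. In \S\ref{s:4} we show that deformations are unobstructed outside a subset with small image, and in \S\ref{s:5} we deduce that the cohomology in high degrees is locally constant when the points of $N$ move, even when they collide. In \S\ref{s:6} we use the theta lift to treat most $N$. The theorems are proved in \S\ref{s:7}.

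The closest earlier results are the following. B\"ockle and Butenuth \cite{BB} bounded the diameter of quaternion quotient graphs over $\F_q(T)$ using the Ramanujan property. Sardari and Zargar \cite{SZ} recovered the constant $2$ for Morgenstern's graphs by the circle method, and Steiner \cite{St} recovered it for supersingular elliptic curves from the fourth moment bound of \cite{KNS}. Micheli and Papikian \cite{MP} determined the sum of the Brandt entries over all $N$ of a given degree, from degree about $\deg\pp$ on.

The use of vanishing cycles together with exponential bounds for Betti numbers, to obtain results for large fixed $q$, follows Sawin \cite{Saw}. The compactification of \S\ref{s:3} uses the elementary transformations of Langton \cite{La}. Proposition \ref{prop:acyclic} is in the spirit of the local acyclicity and local constancy theorems of \cite{BG} and \cite{NY}. The argument of \S\ref{s:6} adapts the classical bound for the mean square of Fourier coefficients \cite{Iw} and the use of Atkin--Lehner operators to bound the norm of a theta series in \cite{KNS}.

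\section{Quaternion ideals and parabolic bundles}\label{s:2}

Fix $k\ge0$ and a pair $(I,J)$ having the parity of $k$. Throughout the paper we write
$$
d=k-n,\qquad d_+=\max(d,0),\qquad W=H^0(V).
$$
Let $\Fb$ be an algebraic closure of $\F_q$, and let $S\subset C(\Fb)$ be the set of the $n$ points of $\dd$.

A \emph{parabolic bundle} is a vector bundle $E$ on $C_{\Fb}$ with a subspace $\ell_p\subset E_p$ for each $p\in S$. In rank two we require $\ell_p$ to be a line, called the flag. Homomorphisms, and the sheaves $\sHom$ and $\sEnd$, are always required to respect these subspaces. For a parabolic line bundle $L$, let $S_L$ be the set of $p$ with $\ell_p=L_p$. Then
\begin{equation}\label{deghom}
\deg\sHom(L,L')=\deg L'-\deg L-|S_L\setminus S_{L'}|.
\end{equation}
A line subbundle $U$ of a rank two bundle $E$ and the quotient $Q=E/U$ inherit parabolic structures, with $S_Q=S\setminus S_U$. Locally on $C$ we have $E\simeq U\oplus Q$. Put
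$$
\delta(U)=\deg\sHom(U,Q)=\deg E-2\deg U-|S_U|,
$$
so that $\deg\sHom(Q,U)=-\delta(U)-n$. We call $U$ \emph{wobbly} if $\delta(U)\le-2$, that is, if $H^1(\sHom(U,Q))\ne0$. By Serre duality this says that $U$ is the kernel of a nilpotent Higgs field. The word is borrowed from \cite{DP}.

By Tsen's theorem $D\otimes\Fb$ is a matrix algebra. The order $\cR\otimes\Fb$ is maximal away from $S$ and is an Iwahori order at the points of $S$. It is therefore $\sEnd(E_*)$ for a parabolic bundle $E_*$ of rank two. With $E=JE_*$ and $E'=IE_*$ we have
$$
V\otimes\Fb=\sHom(E,E'),\qquad \nr=\det,\qquad \deg E'-\deg E=k.
$$
In particular $\deg V=2k-n$. The trace pairing identifies $V^\vee$ with the product of $V(-k)$ and the inverse different of $\cR$, so $V^\vee(-2)$ carries an anisotropic quadratic form over $\F_q$ with values in $\cO(n-k-4)$. For $k\ge n$ it has no nonzero section. Hence $H^1(V)=0$ and
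\begin{equation}\label{dimW}
\dim W=2k-n+4\qquad(k\ge n).
\end{equation}

If $U\ne U_1$ are line subbundles of $E$, the homomorphism $U\to E/U_1$ is nonzero. By \eqref{deghom} this gives $\deg E-\deg U-\deg U_1\ge|S_U\cap S_{U_1}|$, or equivalently
\begin{equation}\label{two}
\delta(U)+\delta(U_1)\ge-|S_U\mathbin{\triangle}S_{U_1}|.
\end{equation}
Thus a wobbly $U$ is determined by the set $S_U$.

The bundle $\sEnd(E)=JJ^{-1}\otimes\Fb$ has a Frobenius automorphism. Its nilpotent line subbundles are exactly the $\sHom(E/U,U)$. Frobenius takes the one attached to $U$ to one of the same degree, attached to some $U_1$. We have $U_1\ne U$, because $D$ has no nonzero nilpotent element. So \eqref{two} gives $2\delta(U)\ge-n$.

Finally let $U$ be wobbly and consider the split bundle $E_0=U\oplus Q$. In it $\delta(Q)=-\delta(U)-n\le\delta(U)$, so $Q$ is wobbly too. Any other line subbundle $U_1$ of $E_0$ is not preserved by the projector onto $U$. The projector then induces a nonzero homomorphism $U_1\to E_0/U_1$, so that $\delta(U_1)\ge0$. We collect these facts.

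\begin{lemma}\label{lem:wobbly}
Every line subbundle $U$ of $E$ has $\delta(U)\ge-n/2$, and only finitely many are wobbly. If $U$ is wobbly, the wobbly subbundles of $U\oplus E/U$ are its two summands. The same statements hold for $E'$.
\end{lemma}

\section{Degeneration along wobbly subbundles}\label{s:3}

In this section and the next we work over $\Fb$. Let $\cN$ be the variety of effective divisors of degree $k$ disjoint from $S$, and let $\nu_N\in H^0(\cO(k))$ denote an equation of $N$. Put
$$
X=\{([x],N)\in\PP(W)\times\cN:\ \det x\in\Fb^\times\nu_N\}.
$$
When $N$ is defined over $\F_q$, the fibre $X_N$ has $r_N(I,J)$ rational points. Its expected dimension is $d+3$. If we compactify it by simply allowing $\det x=0$, we add, for each wobbly $U$, the linear space of all $x$ which kill $U$. This space has dimension at least $d+1-\delta(U)\ge d+3$. To avoid such components we let the bundles degenerate as well.

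For wobbly $U\subset E$ and $U'\subset E'$, with quotients $Q$ and $Q'$, consider the families of parabolic bundles over $\A^1$ given by
$$
\cE=E[\tau]+\tau^{-1}U[\tau],\qquad \cE'=U'[\tau']+\tau'E'[\tau'].
$$
They are $\Gm$-equivariant, and the inclusions give homomorphisms $\alpha:E\to\cE$ and $\alpha':\cE'\to E'$ which are invertible away from the origin. At the origin, $\cE_0=U\oplus Q$ and $\alpha$ is the projection of $E$ onto the summand $Q$. Similarly $\cE'_0=U'\oplus Q'$, and $\alpha'$ is the projection onto $U'\subset E'$. We identify $\det\cE$ with $\det E$ and $\det\cE'$ with $\det E'$, using $\tau$ and $\tau'$.

Take one copy of the stack $[\A^1/\Gm]$ for each wobbly $U\subset E$ and glue the copies along their open points. If there is no wobbly subbundle, take a point. We obtain a stack $\cT$ of finite type, carrying a bundle $\cE$ and a homomorphism $\alpha$. Define $\cT'$, $\cE'$, $\alpha'$ in the same way.

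Let $Y$ be the stack of tuples $(t,t',N,[x])$, where $t\in\cT$, $t'\in\cT'$, $N\in\cN$, and $x:\cE_t\to\cE'_{t'}$ is a nonzero homomorphism, taken up to scalars, with $\det x=s\nu_N$ for some scalar $s$. We impose two conditions:
\begin{itemize}
\item[(a)] $\alpha'x$ kills no wobbly subbundle of $\cE_t$;
\item[(b)] the image of $x$ lies in no wobbly subbundle of $\cE'_{t'}$.
\end{itemize}
They are open conditions, since the saturation of a limit of wobbly subbundles is again wobbly. The summands $Q'$ and $Q$ are wobbly by Lemma \ref{lem:wobbly}. So (b) implies $\alpha'x\ne0$, and then (a) implies $\alpha'x\alpha\ne0$. We get a morphism
$$
\pi:Y\longrightarrow\PP(W)\times\cN,\qquad (t,t',N,[x])\longmapsto([\alpha'x\alpha],N).
$$
It is an isomorphism over $X$, and we regard $X$ as an open subset of $Y$.

Locally, $Y$ is the quotient by a torus of a scheme of tuples $(\tau,\tau',N,x,s)$, which we call a \emph{chart}. In a chart, $X$ is defined by $\tau\tau's\ne0$. A \emph{corner} is a locus $\tau=\tau'=0$, attached to a pair $(U,U')$. There we write
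\begin{equation}\label{corner}
x=\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}:\ U\oplus Q\longrightarrow U'\oplus Q'.
\end{equation}
The map $\pi$ remembers only $[x_{12}]$ and $N$. An element $(c,c_1,c_2)$ of the torus multiplies $x_{12},x_{11},x_{22},x_{21}$ by $c,cc_1,cc_2,cc_1c_2$, and $s$ by $c^2c_1c_2$. By (a), both $x_{11}$ and $x_{12}$ are nonzero. By (b), one of $x_{21},x_{22}$ is nonzero. Hence the stabilizers are trivial. If only $\tau$ vanishes, both columns of $x$ are nonzero, and if only $\tau'$ vanishes, both rows are. So the stabilizers are trivial everywhere, and $Y$ is an algebraic space of finite type.

We claim that the closure $\overline X$ of $X$ in $Y$ is proper over $\cN$. It suffices to check the valuative criterion for a discrete valuation ring $R$, with uniformizer $\varpi$, whose generic point maps to the dense open set $X$. Thus we are given $N\in\cN(R)$ and a homomorphism $x_0:E_R\to E'_R$ with $\det x_0\ne0$ and with nonzero reduction. Since $\alpha'x\alpha$ is nonzero at every point of $Y$, a lift to $Y(R)$ is a factorization $x_0=\alpha'x\alpha$ whose reduction satisfies (a) and (b).

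The possible $R$-points of $\cT$ are given by $\cE=E_R$ and by $\cE=E_R+\varpi^{-m}U_R$, with $U$ wobbly and $m\ge1$. The map $x_0$ extends to the second bundle exactly when $x_0|_U$ is divisible by $\varpi^m$. If the reduction of $x_0$ kills no wobbly subbundle, the only choice is $\cE=E_R$, and it satisfies (a). Otherwise the reduction kills exactly one, say $U$. Then (a) forces the second kind of bundle, with $m$ the exact order of vanishing of $x_0|_U$, which is finite. With this choice the extension $x_1:\cE\to E'_R$ has a reduction which is nonzero on both summands, so (a) holds.

The other side is symmetric. If the reduction of $x_1$ has image in no wobbly subbundle, the only choice is $\cE'=E'_R$. If its image lies in the wobbly subbundle $U'$, the only choice is $\cE'=U'_R+\varpi^{m'}E'_R$, where $m'$ is the order of vanishing of $\cE\to Q'_R$. In both cases (b) holds. So the lift exists and is unique.

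If $x$ has rank one at a point of $Y$, then $x$ and $\alpha'x\ne0$ have the same kernel. The following is therefore established.

\begin{proposition}\label{prop:proper}
The space $\overline X$ is proper over $\cN$. At a point of $Y$ where $x$ has rank one, neither the kernel of $x$ nor the saturation of its image is wobbly.
\end{proposition}

\section{The locus of obstructed homomorphisms}\label{s:4}

Consider a point $x:\cE\to\cE'$ of $Y$, where we now omit $t,t'$ from the notation. Let
$$
\mathfrak g=\{(\xi,\xi')\in\sEnd(\cE)\oplus\sEnd(\cE'):\ \tr\xi=\tr\xi'\},
$$
and let $\cJ_x\subset\sHom(\cE,\cE')$ be the image of the sheaf $\mathfrak g$ under $(\xi,\xi')\mapsto\xi'x-x\xi$. We call the point \emph{obstructed} if $H^1(\cJ_x)\ne0$.

Let $\langle\ ,\ \rangle$ be the polar form of $\det$, and let $x^\perp$ be the kernel of
$$
\langle x,\cdot\rangle:\sHom(\cE,\cE')\to\cO(k).
$$
Then $\cJ_x\subset x^\perp$. For a $2\times2$ matrix of rank one or two, one checks on its normal form that $\mathfrak g$ maps onto its orthogonal. Hence $\cJ_x=x^\perp$ is a subbundle of rank three away from $S$ and the zeros of $x$, and the same is true in families. If $\det x\ne0$, then $x$ is an isomorphism of parabolic bundles near $S$, so the equality also holds there, and $\langle x,\cdot\rangle$ is surjective there.

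In a family, let $\cJ$ be the image of $\mathfrak g$. Its restriction to a fibre maps onto $\cJ_x$ with torsion kernel, so the two sheaves have the same $H^1$. Since $H^1$ commutes with base change for curves, we have
\begin{equation}\label{basechange}
H^1(\cJ)\otimes\Fb=H^1(\cJ_x)
\end{equation}
at each closed point of an affine base. In particular the obstructed points form a closed set.

\smallskip
\noindent\textbf{Case (i): $x$ has rank one.} Let $U_1$ be its kernel and $U_1'$ the saturation of its image. The natural map
$$
\mathfrak g\longrightarrow\sHom(U_1,\cE/U_1)\oplus\sHom(U_1',\cE'/U_1')
$$
is surjective. Its kernel consists of the pairs preserving $U_1$ and $U_1'$. Such a pair multiplies $x$ by the difference of the scalars by which $\xi'$ acts on $U_1'$ and $\xi$ acts on $\cE/U_1$, and this difference is arbitrary. So $\cJ_x$ contains $\cO x\simeq\cO$, and $\cJ_x/\cO x$ is a quotient of the two line bundles displayed above. By Proposition \ref{prop:proper} these have no $H^1$. As $H^1(\cO)=0$, the point is unobstructed.

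\smallskip
\noindent\textbf{Case (ii): $\det x\ne0$.} Let $Z_N\subset\PP(W)$ be the image under $\pi$ of the obstructed points of the fibre $\overline X_N$. It is closed. Fix $p\in S$. A homomorphism $E\to E'$ induces maps $\ell_p\to\ell'_p$ and $E_p/\ell_p\to E'_p/\ell'_p$, which give two linear forms on $W$. Let $Z'\subset Z_N$ be their common zero set, so that $\dim Z_N\le\dim Z'+2$.

Let $x$ be an obstructed point over $Z'$. By Case (i), $\det x\ne0$, so $x$ is invertible on both graded lines at $p$. Each of $\alpha,\alpha'$ is nonzero on at least one of the two lines, while $\alpha'x\alpha$ is zero on both. Hence neither $\alpha$ nor $\alpha'$ is invertible, and $x$ lies in a corner.

Let $M$ be an irreducible component of the set of obstructed points of $\overline X_N$ over $Z'$. It is complete and lies in a single corner, and $s$ does not vanish on it. In the notation \eqref{corner}, the tensor $x_{12}\otimes x_{21}/s$ is invariant under the torus. It is therefore regular on $M$, and so constant. If it is nonzero, then $[x_{12}]$ is constant and $\pi(M)$ is a point.

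Suppose it is zero. Then $x_{21}=0$ and $x_{11}x_{22}=s\nu_N$. The entry $x_{11}$ vanishes on $S_U\setminus S_{U'}$, and $x_{22}$ vanishes on $S_{U'}\setminus S_U$. Since $N$ is disjoint from $S$, it follows that $S_U=S_{U'}$. By \eqref{deghom} and Lemma \ref{lem:wobbly},
\begin{align}
\deg\sHom(Q,U')&=\tfrac12\bigl(k-\delta(U)-\delta(U')\bigr)-n\le d/2,\label{deg12}\\
\deg\sHom(U,Q')&=\tfrac12\bigl(k+\delta(U)+\delta(U')\bigr)\ge d/2.\label{deg21}
\end{align}
The first inequality shows that $\dim\pi(M)\le d/2$.

This second possibility does not arise if $N$ is squarefree and $d\ge0$. Indeed, $x_{11}$ and $x_{22}$ then have no common zero. So $\cJ_x=x^\perp$, and $\langle x,\cdot\rangle$ already maps the diagonal global homomorphisms onto $H^0(\cO(k))$. Moreover $\sHom(\cE,\cE')$ is a sum of four line bundles of nonnegative degree: three have the nonzero sections $x_{11},x_{12},x_{22}$, and \eqref{deg21} applies to the fourth. Hence $H^1(x^\perp)=0$, and $x$ would be unobstructed. This proves the following bound.

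\begin{proposition}\label{prop:bad}
For every $N\in\cN$ we have $\dim Z_N\le d_+/2+2$. If $N$ is squarefree and $d\ge0$, then $\dim Z_N\le2$.
\end{proposition}

The \emph{content} of $x\in X_N$ is its divisor of zeros $h$. We have $2h\le N$, and we call $x$ \emph{primitive} if $h=0$. At a primitive point outside $Z_N$ we have $H^1(x^\perp)=0$, so the tangent space of $X_N$ has dimension
$$
\chi(x^\perp)=\chi(V)-\chi(\cO(k))=d+3.
$$
Thus the primitive points form a set of dimension at most $d_++3$. The points of content $h$ correspond to the primitive points for $V(-h)$ and $N-2h$, and there are finitely many $h$. We obtain a bound for each stratum.

\begin{proposition}\label{prop:dim}
The points of $X_N$ whose content has degree $j$ form a set of dimension at most $\max(d-2j,0)+3$. In particular $\dim X_N\le d_++3$.
\end{proposition}

\section{Families of divisors and vanishing cycles}\label{s:5}

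Let $N$ and $\theta$ be as in Theorem \ref{main}, so that $d\ge0$. Write $N=\sum a_pp$ over $\Fb$. Let $\cB$ be the variety of tuples $z=(z_{p,i})$ of points of $C\setminus S$, with $1\le i\le a_p$, such that $z_{p,i}\ne z_{p',i'}$ whenever $p\ne p'$. We give it the $\F_q$-structure in which Frobenius acts on the indices $p$ as well as on the points. It is smooth and geometrically connected, of dimension $k$. Put $N_z=\sum z_{p,i}$. The point $z_0$ given by $z_{p,i}=p$ is rational, and $N_{z_0}=N$. Let $\cB^\circ\subset\cB$ be the dense open set on which $N_z$ is squarefree.

A \emph{chain} for $x:\cE\to\cE'$ at $z$ consists, for each $p$, of vector bundles
$$
\cE=\cE^{p,0}\subset\cE^{p,1}\subset\dots\subset\cE^{p,a_p}
$$
such that the $i$-th quotient has length one and is supported at $z_{p,i}$, and such that $x$ extends to $\cE^{p,a_p}$. The chains for $x$ form a projective scheme.

Suppose that $x\in X_{N_z}$ has content $h$. At a point where $N_z$ and $h$ have multiplicities $a$ and $j$, a chain is a walk of length $a$ in the Bruhat--Tits tree between two given vertices at distance $a-2j$. So the chains for $x$ form a variety of dimension $\deg h$, which is a point if $h=0$.

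Let $\widetilde X$ be the variety of triples consisting of $z\in\cB$, a point $x\in X_{N_z}$ whose content has degree at most $d/2$, and a chain for $x$. By Morita equivalence chains can be described in terms of $\cR$-modules, so the projection
$$
\rho:\widetilde X\longrightarrow\cB
$$
is defined over $\F_q$.

Let $\Gamma$ be a smooth curve over $\Fb$ with a morphism to $\cB$, and let $b\in\Gamma$ be a closed point with local parameter $u$. Let $\widetilde Y$ be the space over $\Gamma$ of points of $Y\times_\cN\Gamma$ equipped with a chain, and let $\iota$ be the inclusion of its open part lying over $X$. Fix a prime $\ell\nmid q$.

\begin{proposition}\label{prop:acyclic}
The vanishing cycles of $\iota_!\Ql$ are zero at every closed point of $\widetilde Y_b$ at which $x$ is unobstructed.
\end{proposition}

\begin{proof}
Near $b$, choose linear forms $\lambda_{p,i}(u)$ cutting out the points $z_{p,i}$, and let $\nu(u)$ be their product. We may work in a chart. Thus we replace $\widetilde Y$ by the scheme $H$ over $\Gamma$ of tuples $(\tau,\tau',x,s)$ with a chain, where $\det x=s\nu(u)$.

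Let $A$ be the completed local ring of the fibre $H_b$ at our point. Over $A$ we have elements $\tau,\tau',s$, bundles $\cE,\cE'$ on $C_A$, and a homomorphism $x$ with a chain. We shall extend $x$ and its chain to $A[[u]]$, \emph{keeping $\tau,\tau',s$ fixed}.

Let $\Sigma\subset C_A$ be the union of $S$, the points $z_{p,i}(b)$, and the zero locus of $x$. It is finite over $A$, so it is a disjoint union of local pieces. Cover $C_A$ by finitely many small affine open sets $\Omega_j$ in such a way that each piece meets just one of them and each of them meets at most one piece. The overlaps are then disjoint from $\Sigma$.

We first solve the problem on the $u$-adic completion of each $\Omega_j\times\Gamma$. Choose bases of $\cE,\cE'$ adapted to the flags. The steps of the chain supported in $\Omega_j$, if there are any, give a factorization
$$
x=x^\sharp\gamma_a\cdots\gamma_1,\qquad \gamma_i=g_i\diag(\lambda_i(0),1)g_i',
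$$
with $g_i,g_i'$ invertible. Here the $\lambda_i$ are the corresponding linear forms, and they are not zero divisors. Replace each $\lambda_i(0)$ by $\lambda_i(u)$. This deforms $x$ together with its chain, and the new determinant is $s\nu(u)$ times a unit congruent to $1$ modulo $u$. Composing with a diagonal automorphism of $\cE'$ removes the unit. We obtain local solutions $x_j$, with chains, satisfying $\det x_j=s\nu(u)$ and $x_j\equiv x$ modulo $u$.

Suppose that the $x_j$ agree on the overlaps modulo $u^r$, where $r\ge1$, and write
$$
x_j-x_{j'}\equiv u^rv_{jj'}\pmod{u^{r+1}}.
$$
As the determinants are equal, $v_{jj'}$ is a section of $x^\perp$. On the overlaps $x^\perp=\cJ$. By \eqref{basechange} and Nakayama's lemma $H^1(C_A,\cJ)=0$. Hence $v_{jj'}=v_j-v_{j'}$, where $v_j=\xi_j'x-x\xi_j$ and $(\xi_j,\xi'_j)\in\mathfrak g(\Omega_j)$.

Since $\tr\xi_j=\tr\xi_j'$, there are parabolic automorphisms $h_j,h_j'$ with equal determinants which are congruent to $1+u^r\xi_j$ and $1+u^r\xi'_j$ modulo $u^{r+1}$: one corrects the second by a diagonal matrix. Replace $x_j$ by $h_j'^{-1}x_jh_j$ and transport its chain by $h_j^{-1}$. The new local solutions agree modulo $u^{r+1}$, and nothing has changed modulo $u^r$. The chains impose no gluing condition, because they are trivial on the overlaps. In the limit we obtain the required extension.

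This extension defines a homomorphism from the completed local ring of $H$ to $A[[u]]$ which respects $\tau,\tau',s,u$ and is an isomorphism modulo $u$. It is surjective by completeness. Its kernel $\mathfrak a$ satisfies $\mathfrak a=u\mathfrak a$, because $A[[u]]$ has no $u$-torsion, so it is an isomorphism.

By Artin approximation (\cite{Ar}, Corollary 2.6), $H$ and $H_b\times\Gamma$ have a common \'etale neighbourhood of our point over $\A^3\times\Gamma$, where $\A^3$ has the coordinates $\tau,\tau',s$. The image of $\iota$ is defined by $\tau\tau's\ne0$. So $\iota_!\Ql$ is \'etale locally pulled back from $H_b$, and such a sheaf has no vanishing cycles (\cite{SGA}, Th.\ finitude, 2.16).
\end{proof}

Assume now that $\Gamma\setminus\{b\}$ maps into $\cB^\circ$, and let $z$ be the image of $b$. Let $\cK$ be the derived direct image with compact supports of $\Ql$ under
$$
\widetilde X\times_\cB\Gamma\longrightarrow\PP(W)\times\Gamma.
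$$
Let $\Psi$ and $\Phi$ be its complexes of nearby and vanishing cycles at $b$. Let $Z\subset\PP(W)$ be the union of $Z_{N_z}$ and the closure of the set of points of $X_{N_z}$ whose content has degree greater than $d/2$. By Propositions \ref{prop:bad} and \ref{prop:dim},
$$
\dim Z\le d/2+3.
$$
If $N$ is squarefree then $\cB=\cB^\circ$, and $\dim Z\le2$.

Away from $Z\times\{b\}$, the complex $\cK$ is the direct image of $\iota_!\Ql$ from the part of $\widetilde Y$ over $\overline X$. That part is proper over $\Gamma$ by Proposition \ref{prop:proper}. By Proposition \ref{prop:acyclic} and proper base change, $\Phi$ is supported on $Z$.

On the generic fibre, $\cK$ is a sheaf supported in dimension at most $d+3$. The $i$-th cohomology sheaf of $\Psi$ is therefore supported in dimension at most $d+3-i$ (\cite{BBD}, 4.4.2). It follows that
\begin{equation}\label{psi}
H^i(Z,\Psi)=0\qquad\text{for }i>d+3+\dim Z.
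\end{equation}
The groups $H^i(Z,\cK_b)$ are the compactly supported cohomology groups of the part of $\widetilde X_z$ over $Z$. For $j\le d/2$, its stratum where the content has degree $j$ has dimension at most
$$
j+\min(d/2+3,\ d-2j+3)\le3d/4+3.
$$
So these groups vanish for $i>3d/2+6$, and for $i>4$ if $N$ is squarefree. Together with \eqref{psi}, this gives $H^i(Z,\Phi)=0$ for $i>2\theta d+6$ in both cases. By the vanishing cycle sequence, the specialization map of $R^i\rho_!\Ql$ along $\Gamma$ at $b$ is bijective for $i>2\theta d+7$.

Through any closed point $z$ we can choose $\Gamma$ so that its generic point lies in a dense open set on which $R^i\rho_!\Ql$ is lisse. As $\cB$ is normal, the specialization map factors through the invariants of the local monodromy at $z$. Its bijectivity shows that this monodromy is trivial and that the sheaf agrees with its lisse extension at $z$. We arrive at the main geometric result.

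\begin{proposition}\label{prop:lisse}
For $i>2\theta d+7$, the sheaf $R^i\rho_!\Ql$ is lisse on $\cB$.
\end{proposition}

\section{Cuspidal Weyl sums and the theta lift}\label{s:6}

In this section $N$ is any effective divisor over $\F_q$, not necessarily prime to $\dd$, and implied constants depend only on $n$. For $v\mid\dd$, the matrix $B_v$ is given by the involution $I\mapsto I\mathfrak P_v$, where $\mathfrak P_v$ is the two-sided prime ideal of $\cR$ above $v$.

Let $\varphi$ run over a basis of real simultaneous eigenfunctions of the $B_N$, orthonormal for the weights $1/w_J$, with eigenvalues $\lambda_\varphi(N)$. Then
$$
r_N(I,J)=\sum_\varphi\lambda_\varphi(N)\varphi(I)\varphi(J).
$$
Two of the $\varphi$ factor through the reduced norm. By \eqref{mass} they are $(2\mu)^{-1/2}$ and $(2\mu)^{-1/2}(-1)^{\deg\nr(I)}$. Together they contribute $\sigma(N)/\mu$ or $0$, according to the parity. Write $a_N(I,J)$ for the sum over the other $\varphi$. This is the cuspidal Weyl sum which Theorem \ref{main} estimates.

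Suppose that $\deg N\le n$. The part of $N$ supported on $\dd$ can be absorbed into $I$. After this $X_N$ has dimension at most $3$, by Proposition \ref{prop:dim}. It is defined by boundedly many equations and inequations of degree two in boundedly many variables. Hence $r_N(I,J)\ll q^3$. Also $\sigma(N)/\mu\ll q^3$, so
\begin{equation}\label{small}
a_N(I,J)\ll q^3\qquad(\deg N\le n).
\end{equation}

By the Jacquet--Langlands correspondence (\cite{JL}, \S14), each of the remaining $\varphi$ has the Hecke eigenvalues of a cuspidal newform $f_\varphi$ on $\mathrm{PGL}(2)$ of level $\dd$. Its Atkin--Lehner eigenvalue at $v\mid\dd$ is $-\lambda_\varphi(v)$. We view $f_\varphi$ as a function on the set $\mathcal X$ of rank two bundles over $\F_q$ with a flag at each place of $\dd$, taken up to isomorphism and twist.

For $j\in\mathbb Z$ and $\beta\in H^1(\cO(-j-2))=H^0(\cO(j))^\vee$, let
$$
0\longrightarrow\cO(-j-2)\longrightarrow G_\beta\longrightarrow\cO\longrightarrow0
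$$
be the extension with class $\beta$, with all its flags given by the subbundle. Normalize each $f_\varphi$ to have first Fourier coefficient $1$. The theta series of the pair $(I,J)$ has the cuspidal part
$$
f_{I,J}=\sum_\varphi\varphi(I)\varphi(J)f_\varphi.
$$
With $e$ a nontrivial additive character of $\F_q$, its Fourier expansion reads
$$
f_{I,J}(G_\beta)=q^{-j}\sum_{\nu\in H^0(\cO(j))\setminus0}a_{\dv\nu}(I,J)\,e(\beta(\nu)).
$$
In particular it is zero if $j<0$. For $j\ge0$, Plancherel's formula gives
\begin{equation}\label{planch}
\sum_\beta|f_{I,J}(G_\beta)|^2=(q-1)q^{1-j}\sum_{\deg N=j}|a_N(I,J)|^2.
\end{equation}
By \eqref{small}, this is $O(q^8)$ when $j\le n$.

Let $G\in\mathcal X$, and let $U$ be a line summand of $G$ of largest degree. Then $\deg G/U\le\deg U$. At each place $v\mid\dd$ where the flag is not the fibre of $U$, apply the Atkin--Lehner involution, which enlarges $G$ in the direction of the flag. This keeps $U$ a subbundle, makes its fibre the new flag, and raises $\deg G/U$ by $\deg v$. The result is some $G_\beta$ with $j\le n-2$.

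The involution at $v$ takes $f_{I,J}$ to $-f_{I\mathfrak P_v,J}$. Summing \eqref{planch} over the products of the involutions and over $j\le n-2$, we find
\begin{equation}\label{norm}
\sum_{G\in\mathcal X}|f_{I,J}(G)|^2\ll q^8.
\end{equation}

Now take $j=k\ge n$. Consider the maps $\cO(-k-2)\to G_\beta$ which land in the flags. Their composites with $G_\beta\to\cO$ vanish on $\dd$, so they form a space of dimension at most
$$
1+h^0(\cO(k+2-n))=d+4.
$$
Each $\beta'$ with $G_{\beta'}=G_\beta$ in $\mathcal X$ gives such a map, up to a scalar, and the map determines $\beta'$ up to a scalar. So a point of $\mathcal X$ arises from at most $q^{d+4}$ classes $\beta$. By \eqref{norm}, the left side of \eqref{planch} is $O(q^{d+12})$. This yields the mean square estimate.

\begin{proposition}\label{prop:mean}
If $k\ge n$ and $(I,J)$ has the parity of $k$, then
$$
\sum_{\deg N=k}\Bigl|r_N(I,J)-\frac{\sigma(N)}\mu\Bigr|^2\ll q^{k+d+10},
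$$
with an implied constant depending only on $n$.
\end{proposition}

\section{Constant field extensions and proof of Theorems \ref{main} and \ref{diam}}\label{s:7}

We return to the notation of \S\ref{s:5}. For odd $m$, the algebra $D\otimes\F_{q^m}$ is ramified at every place above $\dd$, and $\cR\otimes\F_{q^m}$ is a sheaf of maximal orders. All our results therefore apply over $\F_{q^m}$, with the same $n$ and $k$. We mark quantities computed over this field with a subscript $m$. In this section $m$ is odd unless we say otherwise, and implied constants may depend on everything except $m$.

We fix an isomorphism $\Ql\simeq\mathbb C$. From \cite{De} we use that $R^i\rho_!\Ql$ is mixed of weights at most $i$, that an irreducible lisse mixed sheaf is pure, and the corresponding bound for the weights of compactly supported cohomology. For a virtual sheaf $\mathcal G$, let $t_{\mathcal G}(z)$ denote the trace of Frobenius at $z\in\cB(\F_{q^m})$.

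\begin{lemma}\label{lem:rigid}
Let $\mathcal G$ be an integral linear combination of lisse mixed sheaves on $\cB$. Suppose that for odd $m$,
$$
\sum_{z\in\cB^\circ(\F_{q^m})}|t_{\mathcal G}(z)|^2\ll q^{m(k+w)}.
$$
Then $t_{\mathcal G}(z)\ll q^{mw/2}$ for all odd $m$ and all $z\in\cB(\F_{q^m})$.
\end{lemma}

\begin{proof}
Subtract from $\mathcal G$ its twist by $(-1)^{\deg}$. This doubles the traces for odd $m$ and kills them for even $m$, so we may assume the hypothesis for all $m$.

Write $\mathcal G$ in terms of distinct irreducible sheaves. Let $\sum n_i\mathcal F_i$ be its part of highest weight $w'$, and suppose that $w'>w$. The $\mathcal F_i$ remain irreducible and distinct on $\cB^\circ$. By the trace formula, $q^{-m(k+w')}$ times the sum in the lemma is
$$
\sum_{i,j}n_in_j\tr\bigl(\mathrm{Fr}^m\mid H^0(\cB^\circ_{\Fb},\mathcal F_i\otimes\mathcal F_j^\vee)\bigr)+o(1).
$$
The eigenvalues here have absolute value $1$. The sheaves $\mathcal F_i\otimes\mathcal F_j^\vee$ are semisimple, so by Schur's lemma the eigenvalue $1$ occurs once if $i=j$ and not otherwise. The Ces\`aro mean over $m$ is thus $\sum n_i^2>0$. But the expression tends to $0$ by hypothesis. Hence all the weights are at most $w$.
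\end{proof}

Put
$$
\Delta_m=\prod_{v\mid\dd}(|v|-1)=(q^m-1)(q^{2m}-1)\mu_m,\qquad
\widetilde\sigma_m=\prod_{P\mid N}(|P|+1)^{a_P},
$$
where the products are over places of $\F_{q^m}(T)$ and $a_P$ is the multiplicity of $P$ in $N$. The number $\Delta_m$ is the determinant of $q^m-\mathrm{Fr}^m$ on the permutation representation of $S$. So it is a signed sum of the $m$-th powers of $2^n$ fixed numbers, each a root of unity times a power of $q$. Similarly $\widetilde\sigma_m$ and $\sigma_m(N)$ are sums of at most $2^k$ such $m$-th powers. To see this, let Frobenius permute the subsets of the index set $\{(p,i)\}$, or the divisors between $0$ and $N$ over $\Fb$.

For $z\in\cB^\circ(\F_{q^m})$, Frobenius permutes the points $z_{p,i}$ as it permutes their indices. Hence
$$
\sigma_m(N_z)=\widetilde\sigma_m,\qquad \#\widetilde X_z(\F_{q^m})=r_{N_z,m}(I,J).
$$
Each divisor arises from at most $k!$ points $z$. Let
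$$
\mathcal H=\sum_{i>2\theta d+7}(-1)^iR^i\rho_!\Ql.
$$
Its terms are lisse by Proposition \ref{prop:lisse}, and at every $z\in\cB(\F_{q^m})$,
$$
\#\widetilde X_z(\F_{q^m})=t_{\mathcal H}(z)+O(q^{m(\theta d+5)}).
$$
By Proposition \ref{prop:mean}, the virtual sheaf with trace function
$$
\Delta_mt_{\mathcal H}(z)-(q^m-1)(q^{2m}-1)\widetilde\sigma_m
$$
satisfies the hypothesis of Lemma \ref{lem:rigid} with $w=2(n+\theta d+5)$. Evaluating at $z_0$ and dividing by $\Delta_m$, we get
\begin{equation}\label{walks}
\#\widetilde X_{z_0}(\F_{q^m})=\frac{\widetilde\sigma_m}{\mu_m}+O(q^{m(\theta d+5)}).
\end{equation}

It remains to remove the chains. Let $r^*_{N,m}$ count the primitive points of $X_N(\F_{q^m})$, and put $\sigma^*_m(N)=q^{mk}\prod_{P\mid N}(1+|P|^{-1})$. Let $h$ run over the effective divisors over $\F_{q^m}$ with $2h\le N$. The number $c_h$ of rational chains for a point of content $h$ is a product of numbers of walks in regular trees. It depends only on $N$, $h$ and $m$, with $c_0=1$ and $c_h\ll q^{m\deg h}$. Sorting walks by their endpoints gives
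$$
\#\widetilde X_{z_0}(\F_{q^m})=\sum_{\deg h\le d/2}c_h\,r^*_{N-2h,m},\qquad
\widetilde\sigma_m=\sum_hc_h\,\sigma_m^*(N-2h).
$$
A term with $\deg h>d/2$ contributes $O(q^{m(d/2+3)})$ to $\widetilde\sigma_m/\mu_m$. So \eqref{walks} becomes
\begin{equation}\label{triangular}
\sum_{\deg h\le d/2}c_h\Bigl(r^*_{N-2h,m}-\frac{\sigma^*_m(N-2h)}{\mu_m}\Bigr)\ll q^{m(\theta d+5)}.
\end{equation}

We claim that the term $h=0$ satisfies this bound by itself. For squarefree $N$ it is the only term. In general we use induction on $k\ge n$, for all finite constant fields at once. Only finitely many $h$ occur, each has a field of definition of odd degree over $\F_q$, and $\deg(N-2h)\ge n$ in \eqref{triangular}. By induction, a term with $\deg h=j>0$ is
$$
O\bigl(q^{m(j+\frac34(d-2j)+5)}\bigr)=O\bigl(q^{m(\frac34d+5)}\bigr).
$$
This proves the claim.

Finally $r_{N,m}=\sum_hr^*_{N-2h,m}$ and $\sigma_m(N)=\sum_h\sigma^*_m(N-2h)$. When $\deg h>d/2$, both $r^*_{N-2h,m}$ and $\sigma^*_m(N-2h)/\mu_m$ are $O(q^{3m})$, the first by Proposition \ref{prop:dim}. Summing over $h$ gives the estimate for large constant fields.

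\begin{proposition}\label{prop:large}
Under the hypotheses of Theorem \ref{main}, as $m\to\infty$ through odd integers,
$$
r_{N,m}(I,J)=\frac{\sigma_m(N)}{\mu_m}+O(q^{m(\theta d+5)}).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be the affine cone of the $x\in W$ for which $\nr(x)$ is a multiple of $\nu_N$. For odd $m$ the norm form is anisotropic, so
$$
\#M(\F_{q^m})=1+(q^m-1)r_{N,m}(I,J).
$$
By Katz's bound (\cite{Ka}, Theorem 12), the compactly supported Betti numbers of a subscheme of $\A^a$ defined by $r$ equations of degree at most $2$ have sum at most $3\cdot4^{a+r}$. For $M$ we have $r=k$, and $a=2k-n+4$ by \eqref{dimW}. It follows that for odd $m$ the number
\begin{align*}
R_m&=(q^m-1)\Delta_m\Bigl(r_{N,m}(I,J)-\frac{\sigma_m(N)}{\mu_m}\Bigr)\\
&=\Delta_m\bigl(\#M(\F_{q^m})-1\bigr)-(q^m-1)^2(q^{2m}-1)\sigma_m(N)
\end{align*}
has the form $\sum\pm\omega_i^m$, with complex numbers $\omega_i$ and signs independent of $m$. The number of terms is at most
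$$
2^n(3\cdot4^{3k-n+4}+1)+2^{k+3}\le2^n4^{3k-n+5}.
$$

By Proposition \ref{prop:large}, $R_m\ll\Lambda^m$ with $\Lambda=q^{n+\theta d+6}$. Group the terms according to the value of $\omega_i^2$. Distinct geometric progressions in $(m-1)/2$ are linearly independent, so every group with $|\omega_i|>\Lambda$ sums to zero for all odd $m$, and in particular for $m=1$. Hence
$$
|R_1|\le2^n4^{3k-n+5}\Lambda.
$$
Dividing by $(q-1)\Delta_1\ge(q/2)^{n+1}$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diam}]
Take $\dd=\pp+\infty$, so that $n=\deg\pp+1$. By Gekeler's correspondence (\cite{Ge}, Theorem 4.3; see also \cite{MP}, \S\S2 and 5), the supersingular modules correspond to the ideal classes of a maximal $\F_q[T]$-order in $D$. The module $\mathrm{Hom}(\phi,\psi)$, with the norm of isogenies, becomes a lattice $IJ^{-1}$ with its normalized reduced norm.

The elements of norm $N$ all have the same valuation at $\infty$. We extend $I$ and $J$ over $\infty$ so that the elements of this valuation generate $IJ^{-1}$ there. Then $(I,J)$ has the parity of $k=\deg N$, and there are $(q-1)r_N(I,J)$ isogenies of norm $N$.

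We have
$$
\sigma(N)/\mu\ge(q-1)(q^2-1)q^d>\tfrac12q^{d+3}.
$$
By Theorem \ref{main}, $r_N(I,J)>0$ as soon as $2^{6k+12}\le q^{(d-8)/4}$, that is, as soon as $\eta(k+2)\le k-n-8$. Since $\eta<1$, this holds when $(1-\eta)k\ge n+10$. This proves (i).

An isogeny of norm $\fl^j$ is a composite of $j$ isogenies of norm $\fl$, so (i) gives the upper bound in (ii). For the lower bound we may assume that $\deg\pp\ge2$. The graph then has at least $q^{\deg\pp-2}$ vertices, while a ball of radius $j$ has fewer than $3|\fl|^j\le q|\fl|^j$.
\end{proof}

\end{document}
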